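# A quaternionic isospectral deformation of negatively curved manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can a negatively curved metric change its local geometry while its Laplace spectrum stays fixed? Gordon and Szabo showed that it can, on locally homogeneous manifolds with boundary of every dimension $n\ge 8$. We give a short proof of their theorem from one explicit family of metrics depending on a unit quaternion. Isospectrality comes from the fact that left and right quaternionic multiplication commute, and the metrics are distinguished by the norm of the Ricci tensor. The proof also covers dimension seven.

## Introduction

One of the basic problems of spectral geometry is to decide when a metric can be deformed without changing the eigenvalues of its Laplacian. We call two compact manifolds with boundary *isospectral* if their Laplacians on functions have the same Dirichlet spectrum and the same Neumann spectrum. On a closed manifold, negative curvature rules out nontrivial isospectral deformations, by Guillemin and Kazhdan [GuK] in dimension two and Croke and Sharafutdinov [CS] in general.

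Isospectral manifolds with different local geometry were first found by Szabo [Sz] and Gordon [G1], and continuous families by Gordon and Wilson [GW2]. Gordon and Szabo then proved that the rigidity just mentioned fails in the presence of a boundary. The theorem of their title [GSz, Theorem 2.2] provides, for all $n\geq 8$ and $\kappa>0$, a continuous family of isospectral, locally homogeneous $n$-manifolds with boundary which are not locally isometric and have sectional curvature at most $-\kappa$.

Their manifolds are built from linear maps $j:\mathbb R^k\to\mathfrak{so}(m)$, and their proof has four ingredients:

- a criterion for isospectrality of torus bundles;
- the existence of continuous families of inequivalent maps $j$ along which the eigenvalues of every $j(z)$ are constant [GW2];
- a theorem on isometries of solvmanifolds [GW1];
- the theory of homogeneous manifolds of negative curvature [Hz], [AW].

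Work of Schueth shortens this route. She gave a simpler criterion [Sch3, Theorem 1.6]. She also found an explicit family of maps $j$ into $\mathfrak{so}(5)$, verified by computing the characteristic polynomial of a $5\times5$ pencil and a further determinant [Sch1, Example 2.5].

In this article the map $j$ is not deformed at all. We fix the nilpotent group and rotate, by a unit quaternion $q$, an off-diagonal block of the derivation that extends it to a solvable group. This has three consequences:

(i) There is no matrix problem to solve. The maps that match up the eigenfunctions are the right multiplications $x\mapsto x\,u^{-1}qu$.

(ii) No structure theory is needed. The Ricci tensors have different norms, and the curvature is negative by continuity.

(iii) The construction works for all $n\ge7$. To our knowledge the case $n=7$ is new.

Apart from the min-max principle and the Koszul formula, we quote only the textbook formula for the Ricci tensor of a left-invariant metric.

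The new ingredient is the family of metrics, and the tools applied to it are known. Theorem 1.2 below is a case of Schueth's form [Sch3, Theorem 1.6] of the torus method of [G1], [GSz] and [G2]. We prove it directly, using her idea of comparing Rayleigh quotients. Quaternionic multiplication already occurs in the isospectral pairs of [GSz, Examples 2.4 and 2.6]. Controlling curvature by staying close to a model metric is used in [G2], and the norm of the Ricci tensor serves to distinguish isospectral metrics in [Sch2].

## Section 1. Construction of the isospectral metrics

**1.1 Background and Notation.** Let $(Q,h)$ be a compact Riemannian manifold, possibly with boundary, and let $\rho$ be a positive smooth function on $Q$. Let $T=\mathbb R^k/\mathcal L$ be a torus, with coordinates $z_1,\dots,z_k$. Its characters are $e_\mu(z)=e^{\sqrt{-1}\langle\mu,z\rangle}$, where $\mu$ runs through $\mathcal L^*=\{\mu:\langle\mu,\mathcal L\rangle\subset2\pi\mathbb Z\}$. Given a $k$-tuple $\lambda=(\lambda_1,\dots,\lambda_k)$ of 1-forms on $Q$, write $\mu\cdot\lambda=\sum_a\mu_a\lambda_a$, and give $Q\times T$ the metric
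$$g_\lambda=h+\rho^2\sum_{a=1}^k(dz_a-\lambda_a)^2 .$$

**1.2 Theorem.** *Suppose that for each $\mu\in\mathcal L^*$ there is an isometry $F_\mu$ of $(Q,h)$ with*
$$\rho\circ F_\mu=\rho\qquad\text{and}\qquad F_\mu^*(\mu\cdot\lambda')=\mu\cdot\lambda .$$
*Then $g_\lambda$ and $g_{\lambda'}$ are isospectral, and so are the metrics they induce on $\partial Q\times T$.*

*Proof.* Both metrics have volume element $\rho^k\,d\mathrm{vol}_h\,dz$. For $f=\varphi\,e_\mu$ with $\varphi\in C^\infty(Q,\mathbb C)$, writing $dz_a=\lambda_a+(dz_a-\lambda_a)$ gives
$$|df|^2_{g_\lambda}=\big|d\varphi+\sqrt{-1}\,\varphi\,(\mu\cdot\lambda)\big|_h^2+\rho^{-2}|\mu|^2|\varphi|^2 .$$
Hence the map $\varphi\,e_\mu\mapsto(\varphi\circ F_\mu)\,e_\mu$ carries the forms $\int|f|^2$ and $\int|df|^2$ of $g_{\lambda'}$ to those of $g_\lambda$. Distinct Fourier modes are orthogonal for all these forms, since their coefficients do not depend on $z$.

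We thus obtain a linear bijection of the space of finite sums $\sum_\mu\varphi_\mu e_\mu$ which respects both forms and preserves vanishing on the boundary. Such sums are dense in $H^1$, and those vanishing on the boundary are dense in $H^1_0$. By the min-max principle, the Neumann spectra agree and the Dirichlet spectra agree. For the last assertion, restrict $h,\rho,\lambda,\lambda'$ and the $F_\mu$ to $\partial Q$ and apply the same argument. ∎

We now choose the data.

**1.3 Notation.** Give the quaternions $\mathbb H$ their standard inner product. Left and right multiplication by a unit quaternion are orthogonal, and left multiplication by an imaginary quaternion is skew-symmetric. Fix $n\ge7$ and $\varepsilon>0$. Put $k=n-5\geq 2$ and
$$u_1=\mathbf i,\qquad u_2=\mathbf j,\qquad u_a=0\quad(2<a\le k).$$
For a unit quaternion $q$, define a metric on $G=\{(x,y,z):x\in\mathbb H,\ y>0,\ z\in\mathbb R^k\}$ by
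$$g_q=\frac{|dx|^2+dy^2}{y^2}+\frac1{y^4}\sum_{a=1}^k\big(dz_a-\lambda_a^q\big)^2,\qquad \lambda_a^q=\varepsilon\,\langle u_ax+y\,qu_a,\;dx\rangle .\tag{1.1}$$
Set
$$Q=\{(x,y):|x|^2+(y-2)^2\le1\},\qquad T=\mathbb R^k/2\pi\mathbb Z^k,\qquad M=Q\times T.$$
Then $M$ is a compact connected $n$-manifold with boundary. The metric $g_q$ induces on $M$ a metric of the form 1.1, with $h$ the hyperbolic metric and $\rho=y^{-2}$. We denote it by $g_q$ as well.

**1.4 Theorem.** *The manifolds $(M,g_q)$, $|q|=1$, are mutually isospectral, and so are their boundaries.*

*Proof.* We compare $g_q$ with $g_1$ using Theorem 1.2. Given $\mu$, let $u=\mu_1\mathbf i+\mu_2\mathbf j$, so that $\mu\cdot\lambda^q=\varepsilon\langle ux+y\,qu,dx\rangle$. Let $p=u^{-1}qu$, or $p=1$ if $u=0$. Then $|p|=1$ and $qu=up$. The map $F_\mu(x,y)=(xp,y)$ preserves $Q$, $h$ and $\rho$, and
$$F_\mu^*(\mu\cdot\lambda^q)=\varepsilon\,\big\langle (ux+yu)\,p,\;dx\,p\big\rangle=\varepsilon\,\langle ux+yu,\;dx\rangle=\mu\cdot\lambda^1 .\qquad∎$$

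**1.5 Remark.** Theorem 1.2 also yields the isospectrality of the original manifolds of Gordon and Szabo and of their boundaries [GSz, Theorem 1.9]. There $Q$ is a compact $O(m)$-invariant submanifold of $\{(x,s):x\in\mathbb R^m,\ s>0\}$, and
$$h=\frac{|dx|^2}{s}+\frac{ds^2}{c^2s^2},\qquad\rho=\frac1s,\qquad\mu\cdot\lambda=\tfrac12\langle j(\mu)x,dx\rangle .$$
If $j'(\mu)=\alpha_\mu j(\mu)\alpha_\mu^{-1}$ with $\alpha_\mu\in O(m)$, take $F_\mu(x,s)=(\alpha_\mu x,s)$.

## Section 2. Local geometry of the examples

In this section we work on $G$, whose local geometry is that of $M$.

**2.1 The group structure.** For $(b,r,w)\in G$, consider the map
$$(x,y,z)\longmapsto\Big(b+rx,\ \ ry,\ \ \big(w_a+r^2z_a+\varepsilon r\langle u_ab,x\rangle\big)_{a=1}^k\Big).$$
These maps form a group under composition. The group acts simply transitively, since the displayed map takes $(0,1,0)$ to $(b,r,w)$. That map multiplies $y$, $dy$ and $dx$ by $r$, and multiplies $dz_a-\lambda^q_a$ by $r^2$. So $G$ is a Lie group on which the $g_q$-orthonormal coframe
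$$dy/y,\qquad dx/y,\qquad(dz_a-\lambda_a^q)/y^2$$
is left-invariant. In particular, $(M,g_q)$ is locally homogeneous.

The dual left-invariant vector fields are
$$A=y\,\partial_y,\qquad X=y\Big(\partial_X+\varepsilon\sum_a\langle u_ax+y\,qu_a,X\rangle\,\partial_{z_a}\Big)\quad(X\in\mathbb H),\qquad Z_a=y^2\partial_{z_a}.$$
The Lie algebra is therefore an orthogonal sum $\mathfrak g=\mathbb RA\oplus\mathfrak n$, where $\mathfrak n=\mathbb H\oplus\mathfrak z$ and $\mathfrak z$ is spanned by the $Z_a$. Differentiating, we find $[\mathfrak n,\mathfrak z]=0$ and, for $X,Y\in\mathbb H$,
$$[A,X]=X+\varepsilon\sum_a\langle qu_a,X\rangle Z_a,\qquad[A,Z_a]=2Z_a,\qquad[X,Y]=2\varepsilon\sum_a\langle u_aX,Y\rangle Z_a .\tag{2.1}$$
Fix an orthonormal basis $E_0=A,E_1,\dots,E_{n-1}$ of $\mathfrak g$ adapted to this splitting.

**2.2 Proposition.** *If $\varepsilon$ is sufficiently small, then every $g_q$ has sectional curvature at most $-\frac12$.*

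*Proof.* First let $\varepsilon=0$. Then $\mathfrak n$ is abelian and $[A,E_l]=d_lE_l$ with $d_l\in\{1,2\}$ for $l\ge1$. The Koszul formula gives
$$\nabla_A=0,\qquad\nabla_{E_l}A=-d_lE_l,\qquad\nabla_{E_l}E_m=d_l\delta_{lm}A\qquad(l,m\ge1).$$
So the curvature operator is diagonal, with eigenvalue $-d_l^2$ on $A\wedge E_l$ and $-d_ld_m$ on $E_l\wedge E_m$. All sectional curvatures are thus at most $-1$.

For general $\varepsilon$, the components of the curvature tensor in the frame $\{E_l\}$ are constants, given by universal polynomials in the structure constants (2.1). As $\varepsilon\to0$ they converge, uniformly in $q$, to the components just found. ∎

**2.3 Proposition.** *For $q=\cos t+\mathbf i\sin t$, the Ricci tensor of $g_q$ satisfies*
$$\|\mathrm{Ric}\|^2=C+8\varepsilon^4\cos^2t$$
*at every point, where $C$ is independent of $t$.*

*Proof.* The Ricci tensor of a left-invariant metric is given by [B, Corollary 7.38]:
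$$\mathrm{Ric}(U,U)=-\frac12\sum_l|[U,E_l]|^2-\frac12\mathrm{tr}\big((\mathrm{ad}\,U)^2\big)+\frac14\sum_{l,m}\langle[E_l,E_m],U\rangle^2-\langle[H,U],U\rangle ,\tag{2.2}$$
where $H$ is defined by $\langle H,U\rangle=\mathrm{tr}(\mathrm{ad}\,U)$.

Let $D=D_q$ be the restriction of $\mathrm{ad}\,A$ to $\mathfrak n$. Let $V=X+Z\in\mathfrak n$, with $X\in\mathbb H$ and $Z=\sum\zeta_aZ_a$. Both $\mathrm{ad}\,V$ and $\mathrm{ad}\,A\circ\mathrm{ad}\,V$ map $\mathfrak g$ into $\mathfrak n$, $\mathfrak n$ into $\mathfrak z$, and $\mathfrak z$ to $0$. They are therefore nilpotent, and in particular $H=(\mathrm{tr}\,D)A$. Substituting (2.1) in (2.2) gives
$$\begin{aligned}
\mathrm{Ric}(A,A)&=-\tfrac12\mathrm{tr}(D^*D)-\tfrac12\mathrm{tr}(D^2),\\
\mathrm{Ric}(V,V)&=-\tfrac12|DV|^2+\tfrac12|D^*V|^2-(\mathrm{tr}\,D)\langle DV,V\rangle-4\varepsilon^2|X|^2+4\varepsilon^2(\zeta_1^2+\zeta_2^2).
\end{aligned}$$
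The orthogonal map $L(X+Z)=qX+Z$ of $\mathfrak n$ satisfies $D_q=LD_1L^{-1}$, and it leaves $|X|$ and $Z$ unchanged. Hence $\mathrm{Ric}(A,A)$ and the norm of $\mathrm{Ric}|_{\mathfrak n\times\mathfrak n}$ do not depend on $q$.

It remains to find $\mathrm{Ric}(A,V)$, which we do by polarizing (2.2). The second term contributes nothing, because $\mathrm{ad}\,A\circ\mathrm{ad}\,V$ is nilpotent. The last two terms contribute nothing, because $H$ is a multiple of $A$ and all brackets are orthogonal to $A$. Thus
$$\mathrm{Ric}(A,V)=-\frac12\sum_{E_l\in\mathbb H}\langle[A,E_l],[X,E_l]\rangle=-\varepsilon^2\sum_a\langle qu_a,u_aX\rangle=\varepsilon^2\langle\mathbf iq\mathbf i+\mathbf jq\mathbf j,\,X\rangle .$$
For our $q$ we have $\mathbf iq\mathbf i=-q$ and $\mathbf jq\mathbf j=-\bar q$, and their sum is $-2\cos t$. The two off-diagonal blocks therefore contribute $2(2\varepsilon^2\cos t)^2$ to $\|\mathrm{Ric}\|^2$. ∎

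**2.4 Theorem.** *Let $n\ge7$ and $\kappa>0$. The compact $n$-manifold with boundary $M$ carries a smooth family of metrics $\hat g_t$, $0\le t\le\pi/2$, such that:*

*(a) the metrics are Dirichlet and Neumann isospectral, and the induced metrics on $\partial M$ are isospectral;*

*(b) each metric is locally homogeneous, with sectional curvature at most $-\kappa$;*

*(c) for $s\ne t$, no nonempty open subset of $(M,\hat g_s)$ is isometric to an open subset of $(M,\hat g_t)$.*

*Proof.* Choose $\varepsilon>0$ as in Proposition 2.2, and let $\hat g_t=\frac1{2\kappa}\,g_q$ with $q=\cos t+\mathbf i\sin t$. Theorem 1.4 gives (a). The constant factor multiplies sectional curvatures by $2\kappa$, so 2.1 and Proposition 2.2 give (b). By Proposition 2.3, the norm of the Ricci tensor of $\hat g_t$ is constant on $M$ and strictly decreasing in $t$. This gives (c). ∎

**2.5 Remark.** The manifolds of [GSz] built from $j:\mathbb R^k\to\mathfrak{so}(m)$ have dimension $m+k+1$. Nontrivial continuous isospectral families of such maps require $m\ge5$ and $k\ge2$ [Sch1, Remarks 2.4], so that construction cannot reach dimension seven. Our 2-forms $d(\mu\cdot\lambda^q)$ have constant coefficients in $(x,y)$, so they too can be read as an isospectral family in $\mathfrak{so}(5)$. Here, however, every conjugating map $F_\mu$ fixes $y$. This coordinate can therefore also serve as the height in hyperbolic space, which saves one dimension.

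## References

[AW] R. Azencott and E. N. Wilson, *Homogeneous manifolds with negative curvature, II*, Mem. Amer. Math. Soc. **8** (1976), no. 178.

[B] A. L. Besse, *Einstein Manifolds*, Springer, Berlin, 1987.

[CS] C. B. Croke and V. A. Sharafutdinov, *Spectral rigidity of a compact negatively curved manifold*, Topology **37** (1998), 1265–1273.

[G1] C. S. Gordon, *Isospectral closed Riemannian manifolds which are not locally isometric*, J. Differential Geom. **37** (1993), 639–649; Part II, Contemp. Math. **173** (1994), 121–131.

[G2] C. S. Gordon, *Isospectral deformations of metrics on spheres*, Invent. Math. **145** (2001), 317–331.

[GSz] C. S. Gordon and Z. I. Szabo, *Isospectral deformations of negatively curved Riemannian manifolds with boundary which are not locally isometric*, Duke Math. J. **113** (2002), 355–383. Statement numbers refer to arXiv:math/0003007.

[GW1] C. S. Gordon and E. N. Wilson, *Isometry groups of Riemannian solvmanifolds*, Trans. Amer. Math. Soc. **307** (1988), 245–269.

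[GW2] C. S. Gordon and E. N. Wilson, *Continuous families of isospectral Riemannian metrics which are not locally isometric*, J. Differential Geom. **47** (1997), 504–529.

[GuK] V. Guillemin and D. Kazhdan, *Some inverse spectral results for negatively curved 2-manifolds*, Topology **19** (1980), 301–312.

[Hz] E. Heintze, *On homogeneous manifolds of negative curvature*, Math. Ann. **211** (1974), 23–34.

[Sch1] D. Schueth, *Continuous families of isospectral metrics on simply connected manifolds*, Ann. of Math. **149** (1999), 287–308.

[Sch2] D. Schueth, *Isospectral manifolds with different local geometries*, J. Reine Angew. Math. **534** (2001), 41–94.

[Sch3] D. Schueth, *Isospectral metrics on five-dimensional spheres*, J. Differential Geom. **58** (2001), 87–111.

[Sz] Z. I. Szabo, *Locally non-isometric yet super isospectral spaces*, Geom. Funct. Anal. **9** (1999), 185–214.
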